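\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{defn}[equation]{Definition}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{ex}[equation]{Example}
\newtheorem{con}[equation]{Condition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\CP}{\mathbb P}
\newcommand{\gO}{\mathcal O}
\newcommand{\X}{\mathscr X}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}{\longrightarrow}
\newcommand{\ua}{\underline a}
\newcommand{\an}{\mathrm{an}}
\newcommand{\hyb}{\mathrm{hyb}}
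\newcommand{\FS}{\mathrm{FS}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Star}{Star}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\xdiv}{div}

\title[Coordinate projections and the NA SYZ fibration]{Coordinate projections and the non-archimedean SYZ fibration on Calabi-Yau hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Pille-Schneider's theorems on maximally degenerate Calabi-Yau hypersurfaces in $\CP^{n+1}$: tropical contractions induce affinoid torus fibrations outside a locus of codimension two, and the non-archimedean Calabi-Yau metric is a restricted toric metric whose potential is constant on the smooth fibers of the barycentric fibration.

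Both proofs use the projections to $\CP^n$ that forget one coordinate. These are charts for the fibration, and the Calabi-Yau metric is the maximum of the pullbacks of a single toric metric on $\CP^n$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Consider a polarized family $(X,L)$ of Calabi-Yau $n$-folds over the punctured disk $\D^*$, maximally degenerate at the origin. According to the SYZ conjecture, its fibers close to the origin are fibered in special Lagrangian tori. Kontsevich and Soibelman \cite{KS} proposed a counterpart of this picture over $K=\C((t))$. The total space is now the Berkovich space $X^{\an}$, the base is the essential skeleton $\Sk(X)\subset X^{\an}$, and the fibration is a retraction $\rho:X^{\an}\fl\Sk(X)$ which, outside a locus of codimension two, is locally the tropicalization map of a torus. The Ricci-flat metric is replaced by the plurisubharmonic (psh) metric $\phi$ on $L^{\an}$ such that:
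$$\MA(\phi)=\mu_0,$$
where $\mu_0$ is the Lebesgue measure of mass $L^n$ on $\Sk(X)$ \cite{BFJ}. One says that $\phi$ has the \emph{comparison property} when its potential is constant on the fibers of the retraction. Li \cite{Li23} showed that a weak form of this property produces special Lagrangian fibrations on most of the volume of the complex fibers.

We study the hypersurfaces:
$$X=\{z_0\cdots z_{n+1}+tF=0\}\subset\CP^{n+1}\times\D^*,$$
where $F$ is a complex form of degree $n+2$, polarized by $L=\gO(n+2)$. We assume that $F$ satisfies condition \ref{condition}, which holds for generic $F$ and for the Fermat polynomial $\sum_j z_j^{n+2}$. The skeleton is then the boundary of a simplex. A choice of branch cuts $\ua=(a_\tau)_\tau$, that is, of an interior point in each of its faces, determines a locus $\Gamma\subset\Sk(X)$ of codimension two, an integral affine structure on $\Sk(X)\setminus\Gamma$ \cite{Gro}, and Yamamoto's contraction $\delta_{\ua}$ of the tropical hypersurface $\overline{\Trop}(X)=\val(X^{\an})$ onto $\Sk(X)$ \cite{Ya21}. Our purpose is to give simple proofs of the following two theorems of Pille-Schneider \cite{PS}.

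\begin{thmA}
For every choice of branch cuts $\ua$, the retraction:
$$\rho_{\ua}=\delta_{\ua}\circ\val:X^{\an}\fl\Sk(X)$$
is an affinoid torus fibration over $\Sk(X)\setminus\Gamma$, and it induces there the integral affine structure determined by $\ua$.
\end{thmA}

\begin{thmB}
There is a continuous toric psh metric on $\gO_{\CP^{n+1}_K}(n+2)$ whose restriction $\phi$ to $X^{\an}$ satisfies:
$$\MA(\phi)=\mu_0.$$
Let $\psi=\phi-\phi_{\FS}$ be its potential relative to the Fubini-Study metric. If each $a_\tau$ is the barycenter of $\tau$, then $\psi=\psi\circ\rho_{\ua}$ over $\Sk(X)\setminus\Gamma$.
\end{thmB}

For the Fermat family this is \cite[thm. B]{PS}. For other $F$, the first assertion is due to Hultgren, Jonsson, Mazzon and McCleerey \cite{HJMM}, and the second one is deduced from their work in \cite[\S5.2]{PS}.

Theorem A has its origin in constructions for quartic surfaces \cite[\S4.2.5]{KS} and quintic threefolds \cite{MPS}. Its proof in \cite{PS} builds a small resolution of the natural model for each vertex of $\Sk(X)$. It then applies a theorem from \cite{MPS}, extending \cite{NXY}, on the formal neighbourhoods of toric strata, and compares the resulting Berkovich retraction with $\rho_{\ua}$. Yamamoto's generalization to complete intersections \cite{Ya24} also goes through the construction of an snc model.

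The proof of theorem B in \cite{PS} starts from Li's estimates for the Ricci-flat metrics on the complex Fermat hypersurfaces \cite{Li22}, and passes to the limit by hybrid pluripotential theory. The argument of \cite{HJMM}, which covers all symmetric measures, avoids complex geometry. It develops a Monge-Amp\`ere operator for $c$-convex functions on the boundary of a simplex, and solves the resulting global equation by a variational method; see \cite{Li24}, \cite{AH} for other polytopes. More recently, Li \cite{Li26} and Blum-Liu \cite{BL} established the weak comparison property for general maximal degenerations. Theorem B is a more precise statement about a special family.

Our proofs use the projections $\pi_i:\CP^{n+1}\dashrightarrow\CP^n$ that forget the coordinate $z_i$. For theorem A, we write the equation of $X$ as:
$$z_i=-\frac{t}{\prod_{j\ne i}z_j}\,F(z).$$
Over the star of the $i$-th vertex the right-hand side is a contraction in $z_i$, so $\pi_i$ is an isomorphism onto a domain in a torus. This is the required chart. For theorem B, we take a symmetric toric metric $\theta$ on $\gO_{\CP^n}(n+2)$ whose Monge-Amp\`ere measure is uniform on an explicit convex polytope, as provided by Brenier's theorem, and we set:
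$$\phi=\max_i\,\pi_i^*\theta.$$
Since $\theta$ is symmetric and nondecreasing in the absolute values of the coordinates, the maximum is attained by forgetting the smallest coordinate. Thus $\phi$ is equal to $\theta$ in the chart around each vertex, and both assertions follow. No resolution of the model is needed, and no equation has to be formulated or solved on the singular affine manifold $\Sk(X)$.

Several ingredients come from earlier work. Eliminating the smallest coordinate on the complex fibers, and exploiting the permutation symmetry, are ideas from \cite{Li22}. It is known that the solution of \cite{HJMM}, once constructed, restricts to a Brenier potential in each chart; this is how its regularity is proved in \cite{AH}, \cite{AHJMM}. The count of total masses that ends our proof appears in both \cite{PS} and \cite{HJMM}. What we add is the direct inversion of $\pi_i$ on the Berkovich space and the formula $\phi=\max_i\pi_i^*\theta$, which produces the global solution from a single chart.

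The paper \cite{PS} contains a third theorem, used there as a tool for theorem B. We do not need it, but we include a short proof for completeness. The notation is recalled in section \ref{sec hybrid}.

\begin{thmC}
Let $Z=Z_\Sigma$ be a projective complex toric variety, and $L$ a semi-ample toric line bundle with polytope $P$. Taking potentials gives a bijection from continuous, fiberwise-toric psh metrics on $L^{\hyb}$ to convex functions $\Phi:N_\R\times[0,1]\fl\R$ for which $\Phi-\Psi_P$ has a continuous extension to $N_\Sigma\times[0,1]$.
\end{thmC}

\noindent\textbf{Notation and conventions.} We fix $n\ge1$, and set $d=n+2$, $I=\{0,\dots,n+1\}$ and $\one=(1,\dots,1)$. We write $R=\C[[t]]$ and normalize the absolute value of $K$ by $\log|t|=-1$. From now on $X$ denotes the hypersurface over $K$. Metrics are written additively, so that a section $s$ has norm $|s|e^{-\phi}$. On projective space we put $\|z\|=\max_j|z_j|$, and $\phi_{\FS}=d\log\|z\|$.

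\smallskip
\noindent\textbf{Organization of the paper.} Section \ref{sec NA} states the general facts on Berkovich spaces that we use. In section \ref{sec toric} we construct symmetric toric metrics on $\CP^n$ and prove theorem C. Theorem A is proved in section \ref{sec fibration}, and theorem B in section \ref{sec metric}.

\section{Non-archimedean geometry}\label{sec NA}

\subsection{Skeleta and torus fibrations}

Let $Y$ be a smooth projective Calabi-Yau variety of dimension $n$ over $K$, and $\X$ a normal projective $R$-model with reduced special fiber $\X_0$. It is a \emph{minimal dlt model} if $K_{\X/R}$ is trivial and the pair $(\X,\X_0)$ is log canonical, with simple normal crossings (snc) at the generic points of its log canonical centers. The essential skeleton $\Sk(Y)$ is then the dual complex of $\X_0$, embedded in $Y^{\an}$ by quasi-monomial valuations \cite[thm. 3.3.3]{NX}.

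We only need this embedding on the $n$-dimensional faces. Let $\xi$ be a zero-dimensional stratum of $\X_0$, and $z_1,\dots,z_{n+1}$ local equations of the components through $\xi$. The corresponding closed face consists of points $x_b\in Y^{\an}$, indexed by $b\in\R_{\ge0}^{n+1}$ with $\sum_jb_j=1$. By their definition \cite[\S2.4]{MN}, we have:
\begin{equation}\label{eq monomial}
-\log\Big|\sum_\beta u_\beta z^\beta\Big|(x_b)=\min_\beta\,\langle\beta,b\rangle
\end{equation}
for any finite sum with distinct exponents $\beta\in\N^{n+1}$ and units $u_\beta\in\gO_{\X,\xi}^\times$.

The tropical projective space of dimension $m$ is:
$$\overline N_m=\{w\in[0,\infty]^{m+1}\mid\min_jw_j=0\}.$$
The map $\val:\CP^{m,\an}_K\fl\overline N_m$ has coordinates $w_j=-\log(|z_j|/\|z\|)$. We write $N_m\simeq\R^{m+1}/\R\one$ for the set of points with finite coordinates; its preimage is the analytification of the torus. The \emph{Gauss point} $\gamma(y)\in\val^{-1}(y)$ of $y\in N_m$ is given on Laurent polynomials by $|\sum_\alpha c_\alpha z^\alpha|=\max_\alpha|c_\alpha|e^{-\langle\alpha,y\rangle}$.

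\begin{defn}[{\cite[\S4.1]{KS}}]\label{def fibration}
A continuous map $\rho:Y^{\an}\fl B$ is an affinoid torus fibration over an open subset of $B$ if this subset is covered by open sets $U$ admitting a homeomorphism $q$ onto an open subset of $N_n$ and an isomorphism of analytic spaces:
$$\pi:\rho^{-1}(U)\xrightarrow{\ \sim\ }\val^{-1}(q(U))$$
with $\val\circ\pi=q\circ\rho$. The maps $q$ are charts for the induced integral affine structure.
\end{defn}

\subsection{Pluripotential theory}

Let $L$ be an ample line bundle on a smooth projective $K$-variety $Y$ of dimension $n$. A \emph{tropical Fubini-Study metric} on $L$ is one of the form:
\begin{equation}\label{eq FS}
k^{-1}\max_\alpha\,(\log|s_\alpha|+c_\alpha),
\end{equation}
for finitely many nonzero sections $s_\alpha$ of $kL$ with no common zero, and $c_\alpha\in\R$. A \emph{continuous psh metric} is a uniform limit of such metrics. This class is clearly stable under restriction to subvarieties.

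The Monge-Amp\`ere measure $\MA(\phi)$ of a continuous psh metric has the following two basic properties.
\begin{itemize}
\item \emph{Mass} \cite{CL}: it is a positive Radon measure on $Y^{\an}$ of total mass $L^n$.
\item \emph{Locality} (\cite[\S5.6, \S6.9]{CLD}, see also \cite[\S4]{Vil}): its restriction to an open subset $W\subset Y^{\an}$ depends only on the analytic space $W$ and on the metrized line bundle $(L,\phi)_{|W}$, up to isomorphism.
\end{itemize}
The measure $\MA(\phi)$ determines $\phi$ up to a constant \cite{BFJ}, so the metric of theorem B is \emph{the} non-archimedean Calabi-Yau metric. The existence theorem of \cite{BFJ} will not be used.

\section{Toric metrics}\label{sec toric}

\subsection{Symmetric metrics on projective space}

Let $\Delta=\{p\in\R_{\ge0}^{m+1}\mid\sum_jp_j=d\}$ be the polytope of $\gO_{\CP^m}(d)$, and $\vol$ the Lebesgue measure of total mass $d^m$ on $\Delta$. We call a convex function $\Theta:\R^{m+1}\fl\R$ \emph{admissible} if $\Theta(\ell)-d\max_j\ell_j$ is bounded and invariant under translation by $\R\one$. In homogeneous coordinates, the standard dictionary for toric metrics reads as follows.

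\begin{theo}[{\cite[thm. 4.8.1, thm. 4.8.11]{BPS}}]\label{theo BPS}
If $\Theta$ is admissible, then $\Theta(\log|z_0|,\dots,\log|z_m|)$ extends from the torus to a continuous toric psh metric $\phi_\Theta$ on $\gO_{\CP^m_K}(d)$. Moreover $\MA(\phi_\Theta)=\gamma_*\nu_\Theta$, where for a Borel set $E\subset N_m$:
$$\nu_\Theta(E)=\vol\Big(\bigcup_{y\in E}\partial\Theta(-y)\Big),$$
and $\partial\Theta$ denotes the subdifferential.
\end{theo}

We also recall Brenier's theorem \cite{Bre}, \cite{McC}: if $\alpha$ and $\beta$ are compactly supported positive measures of the same finite mass on $\R^n$, and $\alpha$ is absolutely continuous, then there is a convex function $g$ with $(\nabla g)_*\alpha=\beta$, and $\nabla g$ is unique $\alpha$-almost everywhere. Together, these results solve the toric Monge-Amp\`ere equation. This is well known (compare \cite[\S9]{BFJ}); we record two properties of the solution.

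\begin{lem}\label{lem theta}
Let $\nu$ be a compactly supported positive measure of mass $d^n$ on $N_n$, invariant under permutations of the coordinates. Then there is an admissible function $\Theta:\R^{n+1}\fl\R$, symmetric and nondecreasing in each variable, such that $\MA(\phi_\Theta)=\gamma_*\nu$.
\end{lem}

\begin{proof}
Take $m=n$. Gradients of functions on $\Delta$ lie in $\R^{n+1}/\R\one\simeq N_n$, and Brenier's theorem gives a convex function $g$ on the interior of $\Delta$ with $(-\nabla g)_*\vol=\nu$. Its gradient is essentially bounded, so $g$ is Lipschitz and extends continuously to $\Delta$. If $\sigma$ is a permutation, then $g\circ\sigma$ solves the same problem. By uniqueness $g\circ\sigma-g$ is constant, and it vanishes at the barycenter. Hence $g$ is symmetric, and so is:
$$\Theta(\ell)=\max_{p\in\Delta}\big(\langle p,\ell\rangle-g(p)\big).$$
This function is admissible because $g$ is bounded, and nondecreasing in each variable because $\Delta\subset\R^{n+1}_{\ge0}$. Almost every $p\in\Delta$ is an interior point where $g$ is differentiable, and such a point belongs to $\partial\Theta(-y)$ if and only if $y=-\nabla g(p)$. Therefore $\nu_\Theta=\nu$.
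\end{proof}

\subsection{The hybrid case}\label{sec hybrid}

This subsection is not used in the rest of the paper. Let $Z=Z_\Sigma$ and $L$ be as in theorem C, let $M$ and $N$ be the character and cocharacter lattices, and $N_\Sigma\supset N_\R$ the tropical toric variety. Let $s$ be the toric section trivializing $L$ on the torus. Our sign convention is that the $\chi^{-m}s^k$, for $m\in kP\cap M$, form a basis of $H^0(Z,kL)$. We set $\Psi_P=\max_{u\in P}\langle u,\cdot\rangle$.

The hybrid space $Z^{\hyb}$ is the analytification of $Z$ for the maximum of the Euclidean absolute value $|\cdot|_\infty$ and the trivial one. It is compact Hausdorff, and the function $\lambda=\log|e|$, where $e=\exp(1)\in\C$, maps it onto $[0,1]$. The fiber over $\lambda>0$ is $Z(\C)$ with the absolute value $|\cdot|_\infty^\lambda$, and the fiber over $0$ is the trivially valued analytification. The formula $\langle m,\val\rangle=-\log|\chi^m|$ defines a continuous surjection:
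$$\Val=(\val,\lambda):Z^{\hyb}\fl N_\Sigma\times[0,1].$$
For $\lambda>0$ its fibers are the orbits of the compact torus, and for $\lambda=0$ the Gauss points give a continuous section $\gamma$ over $N_\Sigma$ \cite[\S4.1, \S4.2]{BPS}.

Continuous psh metrics on $L^{\hyb}$ are again the uniform limits of metrics \eqref{eq FS}. A metric $\phi$ is \emph{fiberwise-toric}, with \emph{potential} $\Phi:N_\R\times[0,1]\fl\R$, if $\phi-\log|s|=\Phi\circ\Val$ on the torus. For example, $\phi_{\can}=\max_{m\in P\cap M}\log|\chi^{-m}s|$ has potential $\Psi_P$.

In the proof below, convexity is obtained by maximizing over the fibers of $\Val$, instead of restricting to a section as in \cite{PS}. The converse uses the Legendre transform, as in \emph{loc. cit.}

\begin{proof}[Proof of theorem C]
\emph{Continuity.} Let $\phi$ be continuous and fiberwise-toric. The function $\phi-\phi_{\can}$ is invariant under the compact torus when $\lambda>0$, and under $\gamma\circ\val$ when $\lambda=0$: this holds on the torus, which is dense in each fiber of $\lambda$. So it is constant on the fibers of $\Val$. A continuous surjection of compact Hausdorff spaces is a quotient map, hence $\phi-\phi_{\can}$ descends to a continuous extension of $\Phi-\Psi_P$ to $N_\Sigma\times[0,1]$. Conversely, such an extension defines the continuous metric $\phi_{\can}+(\Phi-\Psi_P)\circ\Val$. This bijection preserves uniform distances. It remains to see that $\phi$ is psh exactly when $\Phi$ is convex.

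\emph{Psh implies convex.} For a nonzero $f\in\C[M]$, let $A_f(x)$ be the maximum of $\log|f|$ on $\Val^{-1}(x,1)$. This is a convex function on $N_\R$, by Hadamard's three-circle theorem. The maximum of $\log|f|$ on $\Val^{-1}(x,\lambda)$ is its perspective $\lambda A_f(x/\lambda)$, which is convex on $N_\R\times(0,1]$. Thus, for any metric $\phi'$ of the form \eqref{eq FS}, the maximum of $\phi'-\log|s|$ on $\Val^{-1}(x,\lambda)$ is convex on $N_\R\times(0,1]$. It differs from $\Phi$ by at most $\sup|\phi-\phi'|$. If $\phi$ is psh, it follows that $\Phi$ is convex for $\lambda>0$, hence everywhere by continuity.

\emph{Convex implies psh.} Assume that $\Phi$ is convex, and let $C=\sup|\Phi-\Psi_P|$. For small $\eta>0$, its subgradients at points of $N_\R\times[\eta,1-\eta]$ lie in $P\times[-2C/\eta,2C/\eta]$. The functions $\Phi(x,\eta+(1-2\eta)\lambda)$ converge uniformly to $\Phi$ as $\eta\to0$, by compactness of $N_\Sigma\times[0,1]$. We may therefore assume that $\Phi$ has at every point a subgradient in a fixed rational polytope $Q=P\times[-r,r]$, so that:
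$$\Phi(x,\lambda)=\max_{(u,c)\in Q}\big(\langle u,x\rangle+c\lambda-\Phi^*(u,c)\big).$$
The Legendre transform $\Phi^*$ is finite, convex and lower semicontinuous on the polytope $Q$, hence continuous \cite[thm. 10.2]{Roc}. Take a rational triangulation of $Q$ on whose simplices $\Phi^*$ varies by at most $\eps$. A linear function on a simplex is maximal at a vertex, so restricting the above maximum to the set $S$ of vertices of the triangulation changes it by at most $\eps$. For $k$ divisible enough, the restricted maximum is the potential of:
$$k^{-1}\max_{(u,c)\in S}\big(\log|e^{kc}\chi^{-ku}s^k|-k\Phi^*(u,c)\big).$$
All vertices of $P$ occur among the $u$, so these sections have no common zero. Hence $\phi$ is a uniform limit of metrics \eqref{eq FS}.
\end{proof}

\section{The SYZ fibration on hypersurfaces}\label{sec fibration}

\subsection{The degeneration and its skeleton}

Let $\X\subset\CP^{n+1}_R$ be defined by $z_0\cdots z_{n+1}+tF=0$. Its special fiber is the union of the coordinate hyperplanes. We write $\xi_k$ for the point where only $z_k$ is nonzero, and we work under the same hypothesis as \cite{PS}:

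\begin{con}\label{condition}
Each monomial $z_k^d$ appears in $F$, the variety $X$ is smooth, and $\X$ is a minimal dlt model of $X$.
\end{con}

Let us recall why this holds whenever $\{F=0\}$ is transverse to all torus orbits, and so for generic $F$ and for the Fermat polynomial. Transversality to $\xi_k$ means that $F(\xi_k)\ne0$. Near a point of $\X_0$, the equation of $\X$ is $y_1\cdots y_r=tf$, where the $y_j$ are the coordinates vanishing at this point and $f$ is $F$ times a unit. Where $f\ne0$, the pair $(\X,\X_0)$ is snc. Where $f=0$, we may take $f$ as a further coordinate, so that $\X$ is \'etale-locally the product of an affine space and a toric variety with boundary $\X_0+\xdiv(f)$. The pair $(\X,\X_0+\xdiv(f))$ is then log canonical \cite[\S11.4]{CLS}. Thus $(\X,\X_0)$ is log canonical, with no log canonical center inside $\{f=0\}$. The same local equations show that $X$ is smooth, and $K_{\X/R}$ is trivial by adjunction.

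Every stratum of $\X_0$ contains some $\xi_k$, and the components through $\xi_k$ have local equations $z_j/z_k$. By \eqref{eq monomial}, the map $\val$ therefore identifies $\Sk(X)$ with the boundary of the standard simplex:
$$B=\Big\{b\in\R^I\ \Big|\ \min_jb_j=0,\ \sum_jb_j=1\Big\}\subset N_{n+1}.$$
We write $x_b\in\Sk(X)$ for the point corresponding to $b$, and $v_i$ for the $i$-th vertex of $B$.

Let $x\in X^{\an}$ and $w=\val(x)$. The equation of $X$ gives $\sum_jw_j=1-\log(|F(z)|/\|z\|^d)$, hence:
\begin{equation}\label{eq sum}
\sum_{j\in I}w_j\ge1,\quad\text{with equality if only one $w_j$ vanishes.}
\end{equation}
Indeed $|F(z)|\le\|z\|^d$, and if only $w_k$ vanishes then $z_k^d$ strictly dominates the other monomials of $F$.

\subsection{Coordinate projections}

For $i\in I$, let $\Star(v_i)=\{b\in B\mid b_i>0\}$. Forgetting $b_i$ defines a homeomorphism:
$$q_i:\Star(v_i)\xrightarrow{\ \sim\ }\Omega:=\Big\{y\in N_n\ \Big|\ \sum_jy_j<1\Big\},$$
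where as always $y$ is normalized by $\min_jy_j=0$. We also set:
$$W_i=\Big\{x\in X^{\an}\ \Big|\ \sum_{j\ne i}w_j(x)<1\Big\}.$$
On this open set $w_i>0$ by \eqref{eq sum}, so the projection $\pi_i$ forgetting $z_i$ satisfies:
\begin{equation}\label{eq val pi}
\val(\pi_i(x))=(w_j(x))_{j\ne i}\in\Omega.
\end{equation}

\begin{prop}\label{prop chart}
The projection $\pi_i:W_i\fl\val^{-1}(\Omega)$ is an isomorphism of analytic spaces. It sends $x_b$ to the Gauss point $\gamma(q_i(b))$, for every $b\in\Star(v_i)$.
\end{prop}

\begin{proof}
We may assume that $i=n+1$. The coordinates $z_0,\dots,z_n$ vanish on neither space, so we set $z_0=1$, $z'=(z_0,\dots,z_n)$, and:
$$\eps=-\frac{t}{z_0\cdots z_n},\qquad\kappa=|\eps|\,\|z'\|^{n+1}.$$
If $y=\val(z')$, then $\log\kappa=\sum_jy_j-1$. Hence $\val^{-1}(\Omega)=\{\kappa<1\}$, and $W_i$ is given by the conditions:
$$z_{n+1}=\eps F(z',z_{n+1}),\qquad\kappa<1,\qquad|z_{n+1}|\le\|z'\|.$$
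Write $F(z',T)-F(z',T')=(T-T')\,G(z',T,T')$, where $G$ is a complex form of degree $n+1$. When $|T|,|T'|\le\|z'\|$, the ultrametric inequality gives:
$$|\eps F(z',T)|\le\kappa\|z'\|,\qquad|\eps G(z',T,T')|\le\kappa.$$

Define Laurent polynomials in $z'$ by $h_0=0$ and $h_{k+1}=\eps F(z',h_k)$. By induction, on $\{\kappa<1\}$ we have:
$$|h_k|\le\kappa\|z'\|,\qquad|h_{k+1}-h_k|\le\kappa^{k+1}\|z'\|.$$
The sequence thus converges uniformly on the affinoid domain $\val^{-1}(Q)$, for each rational polytope $Q\subset\Omega$. Its limit $h$ is an analytic function on $\val^{-1}(\Omega)$ with $h=\eps F(z',h)$ and $|h|\le\|z'\|$. Therefore $z'\mapsto(z',h(z'))$ is a morphism to $W_i$ and a right inverse of $\pi_i$. It is also a left inverse. Indeed, in $\gO(W_i)$ we have:
$$(z_{n+1}-h)\big(1-\eps G(z',z_{n+1},h)\big)=0,$$
and the second factor is invertible since $|\eps G|\le\kappa<1$.

For the second assertion, we may renumber $z_0,\dots,z_n$ so that $b_0=0$. Let $f=\sum_\alpha c_\alpha z^\alpha\in R[z_1,\dots,z_n]$, with $c_\alpha\neq0$, and let $k_\alpha=\ord_t(c_\alpha)$. In $\gO_{\X,\xi_0}$ the element $t$ is a unit times $z_1\cdots z_{n+1}$, so $c_\alpha z^\alpha$ is a unit times the monomial with exponent $(\alpha,0)+k_\alpha\one$. These exponents are distinct, and \eqref{eq monomial} yields:
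$$-\log|f|(x_b)=\min_\alpha\,(k_\alpha+\alpha_1b_1+\dots+\alpha_nb_n).$$
This formula characterizes $\gamma(q_i(b))$.
\end{proof}

\subsection{The fibers of the retraction}

We now recall the definitions of the objects in theorem A. Fix branch cuts $\ua$. The simplices $\Conv(a_{\tau_0},\dots,a_{\tau_l})$, for chains of faces $\tau_0\subsetneq\dots\subsetneq\tau_l$, subdivide $B$. Each $b\in B$ lies in the relative interior of exactly one of them, and we let $J(b)\subset I$ index the vertices of the smallest face $\tau_0$ of its chain. The open star of $v_i$ in this subdivision is:
$$U_i=\{b\in B\mid J(b)=\{i\}\}\subset\Star(v_i).$$

The discriminant $\Gamma$ is the set of points for which $\dim\tau_0\ge1$ and $\dim\tau_l\le n-1$. Its complement is thus covered by the $U_i$ and the interiors of the maximal faces. Call $(U,i)$ a \emph{standard chart} if $U=U_i$, or if $U$ is the interior of a maximal face containing $v_i$. The integral affine structure on $B\setminus\Gamma$ is given by the maps $q_i:U\fl N_n$ for all standard charts. Indeed, on $U_i$ this is the structure defined by the fan of the component $\{z_i=0\}\simeq\CP^n$ of $\X_0$, and on a maximal face $q_i$ is an affine identification with a unimodular simplex.

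The tropical contraction (\cite[\S5]{Ya21}, see also \cite[\S4.2]{PS}) is by definition the continuous retraction $\delta_{\ua}:\overline{\Trop}(X)\fl B$ with fibers:
\begin{equation}\label{eq delta}
\delta_{\ua}^{-1}(b)=\Big(b+\sum_{j\in J(b)}[0,\infty]\,v_j\Big)\cap\overline{\Trop}(X).
\end{equation}
Concretely, one writes a finite point $w$ as a positive combination of the $a_\tau$ along a chain, and lowers the coefficients, beginning with the smallest face, until their sum is $1$. We set $\rho=\rho_{\ua}=\delta_{\ua}\circ\val$.

\begin{lem}\label{lem fibers}
Let $(U,i)$ be a standard chart, $b\in U$ and $x\in X^{\an}$. Then:
$$\rho(x)=b\iff w_j(x)=b_j\ \text{ for all }j\ne i.$$
In that case $w_i(x)\ge b_i$, with equality if $b$ is interior to a maximal face.
\end{lem}

\begin{proof}
Write $w=\val(x)$. By \eqref{eq sum}, the right-hand condition means that $w\in b+[0,\infty]v_i$. If $b\in U_i$, this is the fiber \eqref{eq delta}. If $b$ is interior to a maximal face, either condition implies that $w_j\ge b_j$ for all $j$. Only one $w_j$ can then vanish, so $\sum_jw_j=1$ by \eqref{eq sum}, and $w=b$. Conversely, $w=b$ implies both conditions.
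\end{proof}

\begin{proof}[Proof of theorem A]
Let $(U,i)$ be a standard chart. By lemma \ref{lem fibers} and \eqref{eq val pi}, we have:
$$\rho^{-1}(U)=\{x\in W_i\mid\val(\pi_i(x))\in q_i(U)\},$$
and $\val\circ\pi_i=q_i\circ\rho$ on this set. Proposition \ref{prop chart} now gives an isomorphism:
\begin{equation}\label{eq chart}
\pi_i:\rho^{-1}(U)\xrightarrow{\ \sim\ }\val^{-1}(q_i(U)).
\end{equation}
So $\rho$ is an affinoid torus fibration over $U$, and $q_i$ is a chart for the induced integral affine structure.
\end{proof}

\section{The Calabi-Yau metric}\label{sec metric}

\subsection{Solving the Monge-Amp\`ere equation}

From now on each $a_\tau$ is the barycenter of $\tau$. Then $J(b)$ is the set of indices where $b_j$ is maximal, so that:
$$U_i=\{b\in B\mid b_i>b_j\ \text{ for all }j\ne i\}.$$
These $d$ sets are disjoint, and they cover $B$ up to a Lebesgue-null set. The measure $\mu_0$ is invariant under permutations of the coordinates of $B$, and has mass $L^n=d^{n+1}$. Hence:
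$$\nu:=(q_i)_*(\mu_{0|U_i})$$
is independent of $i$, invariant under permutations, and of mass $d^n$. It is a uniform measure on the convex polytope $q_i(U_i)=\{\sum_jy_j+\max_jy_j<1\}$.

Let $\Theta$ be the function attached to $\nu$ by lemma \ref{lem theta}, and $\theta=\phi_\Theta$ the associated metric on $\gO_{\CP^n}(d)$. For $\ell\in\R^I$, write $\ell^{(i)}\in\R^{n+1}$ for the vector obtained by deleting $\ell_i$, and set:
$$H(\ell)=\max_{i\in I}\Theta(\ell^{(i)}).$$
This function is convex, and it is admissible because $\Theta$ is. By theorem \ref{theo BPS}, it defines a continuous toric psh metric $\phi_H$ on $\gO_{\CP^{n+1}}(d)$. We let $\phi$ be the restriction of $\phi_H$ to $X^{\an}$.

\begin{lem}\label{lem max}
The equality $\phi=\pi_i^*\theta$ holds on $\rho^{-1}(U_i)$.
\end{lem}

\begin{proof}
Suppose that $\ell_i=\min_j\ell_j$. For $j\neq i$, the vector $\ell^{(j)}$ is obtained from $\ell^{(i)}$, up to order, by lowering the entry $\ell_j$ to $\ell_i$. Since $\Theta$ is symmetric and nondecreasing, we get $H(\ell)=\Theta(\ell^{(i)})$.

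Consequently $\phi_H=\pi_i^*\theta$ on the open set $\{|z_i|<\min_{j\ne i}|z_j|\}\subset\CP^{n+1,\an}$: this holds on the torus, which is dense, and both metrics are continuous. This open set contains $\rho^{-1}(U_i)$, because if $\rho(x)=b\in U_i$, then lemma \ref{lem fibers} gives $w_i(x)\ge b_i>b_j=w_j(x)$ for all $j\ne i$.
\end{proof}

\begin{theo}\label{theo MA}
The metric $\phi$ satisfies $\MA(\phi)=\mu_0$.
\end{theo}

\begin{proof}
By lemma \ref{lem max} and locality, the isomorphism \eqref{eq chart} for $U=U_i$ carries the restriction of $\MA(\phi)$ to $\MA(\theta)=\gamma_*\nu$. By the second assertion of proposition \ref{prop chart}, it also carries the restriction of $\mu_0$ to $\gamma_*\nu$. Hence $\MA(\phi)=\mu_0$ on each of the open sets $\rho^{-1}(U_i)$. Their union has measure $d\cdot d^n=L^n$, which is the total mass of both positive measures. So both vanish on its complement.
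\end{proof}

\subsection{The comparison property}

\begin{proof}[Proof of theorem B]
The first assertion is theorem \ref{theo MA}. Let $\psi=\phi-\phi_{\FS}$, and let $x\in X^{\an}$ be such that $b=\rho(x)\notin\Gamma$.

If $b$ is interior to a maximal face, then $\val(x)=b$ by lemma \ref{lem fibers}, so that $\psi(x)=H(-b)$. If $b\in U_i$, then lemmas \ref{lem max} and \ref{lem fibers} give:
$$\psi(x)=\Theta\big((-w_j(x))_{j\ne i}\big)=\Theta(-q_i(b)).$$
In both cases $\psi$ is constant on the fiber $\rho^{-1}(b)$. This fiber contains $x_b$, hence $\psi(x)=\psi(x_b)$, which is the equality $\psi=\psi\circ\rho$.
\end{proof}

\begin{ex}
For plane cubics we have $n=1$, and $\nu$ is uniform on the interval $|y_1-y_0|<1/2$. In lemma \ref{lem theta} we can take $g(p)=(p_1-p_0)^2/24$, which gives:
$$\Theta(\ell_0,\ell_1)=\tfrac32(\ell_0+\ell_1)+\tfrac32(\ell_1-\ell_0)^2\quad\text{for }|\ell_1-\ell_0|\le\tfrac12.$$
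On each edge of the triangle $\Sk(X)$, parametrized by $s\in[0,1]$, we find $\psi=-\frac32s(1-s)$. Its second derivative is the density $3$ of $\mu_0$. At each vertex, the two outgoing slopes $-\frac32$ cancel the atom of mass $3$ of $\MA(\phi_{\FS})$.
\end{ex}

\begin{thebibliography}{AHJMM}

\bibitem[AH]{AH} R. Andreasson and J. Hultgren, \emph{Solvability of Monge-Amp\`ere equations and tropical affine structures on reflexive polytopes}, arXiv:2303.05276.

\bibitem[AHJMM]{AHJMM} R. Andreasson, J. Hultgren, M. Jonsson, E. Mazzon and N. McCleerey, \emph{Regularity of the solution to a real Monge-Amp\`ere equation on the boundary of a simplex}, arXiv:2403.01620.

\bibitem[BL]{BL} H. Blum and Y. Liu, \emph{Valuative independence for Calabi-Yau varieties}, arXiv:2604.27890.

\bibitem[BFJ]{BFJ} S. Boucksom, C. Favre and M. Jonsson, \emph{Solution to a non-Archimedean Monge-Amp\`ere equation}, J. Amer. Math. Soc. 28 (2015).

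\bibitem[Bre]{Bre} Y. Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. 44 (1991).

\bibitem[BPS]{BPS} J. I. Burgos Gil, P. Philippon and M. Sombra, \emph{Arithmetic geometry of toric varieties. Metrics, measures and heights}, Ast\'erisque 360 (2014).

\bibitem[CL]{CL} A. Chambert-Loir, \emph{Mesures et \'equidistribution sur les espaces de Berkovich}, J. Reine Angew. Math. 595 (2006).

\bibitem[CLD]{CLD} A. Chambert-Loir and A. Ducros, \emph{Formes diff\'erentielles r\'eelles et courants sur les espaces de Berkovich}, arXiv:1204.6277v1.

\bibitem[CLS]{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem[Gro]{Gro} M. Gross, \emph{Toric degenerations and Batyrev-Borisov duality}, Math. Ann. 333 (2005).

\bibitem[HJMM]{HJMM} J. Hultgren, M. Jonsson, E. Mazzon and N. McCleerey, \emph{Tropical and non-Archimedean Monge-Amp\`ere equations for a class of Calabi-Yau hypersurfaces}, Adv. Math. 439 (2024).

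\bibitem[KS]{KS} M. Kontsevich and Y. Soibelman, \emph{Affine structures and non-Archimedean analytic spaces}, in: The unity of mathematics, Progr. Math. 244, Birkh\"auser, 2006.

\bibitem[Li22]{Li22} Y. Li, \emph{Strominger-Yau-Zaslow conjecture for Calabi-Yau hypersurfaces in the Fermat family}, Acta Math. 229 (2022).

\bibitem[Li23]{Li23} Y. Li, \emph{Metric SYZ conjecture and non-Archimedean geometry}, Duke Math. J. 172 (2023).

\bibitem[Li24]{Li24} Y. Li, \emph{Metric SYZ conjecture for certain toric Fano hypersurfaces}, Camb. J. Math. 12 (2024).

\bibitem[Li26]{Li26} Y. Li, \emph{Valuative independence and metric SYZ conjecture}, arXiv:2605.00516.

\bibitem[MPS]{MPS} E. Mazzon and L. Pille-Schneider, \emph{Toric geometry and integral affine structures in non-archimedean mirror symmetry}, arXiv:2110.04223.

\bibitem[McC]{McC} R. J. McCann, \emph{Existence and uniqueness of monotone measure-preserving maps}, Duke Math. J. 80 (1995).

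\bibitem[MN]{MN} M. Musta\c{t}\u{a} and J. Nicaise, \emph{Weight functions on non-Archimedean analytic spaces and the Kontsevich-Soibelman skeleton}, Algebr. Geom. 2 (2015).

\bibitem[NX]{NX} J. Nicaise and C. Xu, \emph{The essential skeleton of a degeneration of algebraic varieties}, Amer. J. Math. 138 (2016).

\bibitem[NXY]{NXY} J. Nicaise, C. Xu and T. Y. Yu, \emph{The non-archimedean SYZ fibration}, Compos. Math. 155 (2019).

\bibitem[PS]{PS} L. Pille-Schneider, \emph{Hybrid toric varieties and the non-archimedean SYZ fibration on Calabi-Yau hypersurfaces}, arXiv:2210.05578.

\bibitem[Roc]{Roc} R. T. Rockafellar, \emph{Convex analysis}, Princeton University Press, 1970.

\bibitem[Vil]{Vil} C. Vilsmeier, \emph{A comparison of the real and non-archimedean Monge-Amp\`ere operator}, Math. Z. 297 (2021).

\bibitem[Ya21]{Ya21} Y. Yamamoto, \emph{Tropical contractions to integral affine manifolds with singularities}, arXiv:2105.10141.

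\bibitem[Ya24]{Ya24} Y. Yamamoto, \emph{Non-archimedean SYZ fibrations via tropical contractions}, arXiv:2404.04972.

\end{thebibliography}
\end{document}
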